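\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the high-frequency stability of the hyper-singular equation for elastic scattering by flat cracks}
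\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calder\'on formulas for elastic open-surface problems rest on the invertibility of the hyper-singular operator $N_\omega$, which is known without control of the frequency $\omega$. For closed surfaces the traction problem is never uniformly stable, because every smooth cavity traps Rayleigh waves. We determine when a smooth flat crack $\G$ does so. The billiard in $\G$ defines a number $s(\G)\in[0,1]$, to be compared with the ratio $c_R/c_s$ of the Rayleigh and shear speeds. If $s(\G)<c_R/c_s$, then $N_\omega^{-1}$ is bounded on $L^2(\G)$ uniformly in $\omega\ge1$, the non-trapping resolvent estimate holds, and a strip about the real axis is free of resonances. If $s(\G)>c_R/c_s$ and the curvature of the edge has no zero of infinite order, both estimates fail. The first case contains all finite systems of collinear cracks in two dimensions. It also contains explicit cracks in three dimensions, around which the local energy decays exponentially in every isotropic material. The second case contains all convex cracks with positively curved edge, and for the penny-shaped crack $\|N_\omega^{-1}\|$ grows exponentially along a sequence of frequencies.
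\end{abstract}

\section{Introduction}
\label{sec:1}

The scattering of elastic waves by a crack is usually computed from the hyper-singular boundary integral equation $N_\omega\psi=f$ for the crack opening displacement. Its unique solvability at each frequency $\omega>0$ is classical~\cite{CS87,HD92,WS90}. Large problems are solved iteratively, and much effort has gone into preconditioning them. The weighted Calder\'on formula of Bruno and Lintner~\cite{BL13,LB15} was carried over to elasticity in~\cite{BXY21,BY20}, and Xu and Yin~\cite{XY21} proved that on a smooth open arc it is a compact perturbation of an invertible operator. Such theorems hold one frequency at a time. The dependence on $\omega$ is hidden in the compact part, although high frequencies are a main reason for using these solvers. A frequency-explicit theory has to start from the size of $N_\omega^{-1}$, which limits what any preconditioner can achieve.

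The present paper studies this quantity for flat cracks in two and three dimensions. In acoustics, wavenumber-explicit bounds for integral operators are available for obstacles~\cite{CS26,GMS22,GMS19} and, through coercivity, for planar screens~\cite{CH15}. In elasticity, the frequency-explicit stability estimates of~\cite{BG16,CN24} rely on absorbing boundaries. We know of no such bound for the elastic hyper-singular operator on a crack. The acoustic argument does not apply, since the elastic symbol is real near the Rayleigh wave number and changes sign there.

For closed surfaces the effect of this zero is well understood. Rayleigh waves circle a traction-free cavity with almost no loss, and the local energy does not decay uniformly~\cite{IN89,K92}. Stefanov and Vodev~\cite{SV96} proved that every smooth cavity in $\R^3$ has resonances approaching the real axis faster than any inverse power of the frequency.

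On an open surface a Rayleigh wave meets the edge. Freund's solution for a half-plane~\cite{F71}, which is used in the formal ray theory of~\cite{AGM82}, shows that the wave radiates when the sine of its angle of incidence is less than $c_R/c_s$ and is totally reflected beyond that angle. Let $s(\G)$ be the supremum of the numbers $s$ for which arbitrarily long billiard rays in $\G$ have all their sines of incidence at least $s$ (Definition~\ref{def:ray}). Our main results, Theorems~\ref{main1} and~\ref{main2}, state that
\[
s(\G)<\frac{c_R}{c_s}\ \Longrightarrow\ \sup_{\omega\ge1}\|N_\omega^{-1}\|_{L^2\to L^2}<\infty,
\qquad
s(\G)>\frac{c_R}{c_s}\ \Longrightarrow\ \sup_{\omega\ge1}\|N_\omega^{-1}\|_{L^2\to L^2}=\infty,
\]
where the second implication assumes that the curvature of the edge has no zero of infinite order. The uniform bound is equivalent to the non-trapping resolvent estimate (Theorem~\ref{equiv}). Both cases occur in three dimensions, for every material. A triangle with slightly concave sides and rounded corners belongs to the first (Theorem~\ref{example}), and the local energy around it decays exponentially. We are not aware of an earlier traction-free scatterer with this property. The disc belongs to the second, with exponential growth (Theorem~\ref{disc}). The mechanism there resembles total internal reflection in transparent obstacles~\cite{PV99}.

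The stability proof argues by contradiction with semiclassical measures, as in~\cite{B02}. It leads to the transport equation that G\'erard and Leichtnam~\cite{GL93} found for the Dirichlet Laplacian. The new point is the derivation of this equation for a non-local matrix operator with a singular symbol, for which there are no Cauchy data on the edge. We test the equation with inward translates of the solution, a device from regularity theory~\cite{S98}, and apply the Liouville step of the Wiener--Hopf method to a limiting energy density. No factorization of the symbol is needed.

Section~\ref{sec:2} describes the operator, its symbol and the billiard. Section~\ref{sec:3} controls the part of the solution away from the Rayleigh wave number and relates $N_\omega^{-1}$ to the resolvent. The reflection law is proved in Section~\ref{sec:4.1} and is applied to non-trapping and trapping cracks in Sections~\ref{sec:4.2} and~\ref{sec:4.3}. Section~\ref{sec:5} lists the cases left open, and two technical lemmas are proved in the Appendix.

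\section{Preliminaries}
\label{sec:2}

Let $d\in\{2,3\}$. The crack $\G$ is a bounded open set with $C^\infty$ boundary in the hyperplane $\{x_d=0\}$, which we identify with $\R^{d-1}$. It need not be connected. For $d=2$ it is a finite union of intervals with disjoint closures. The medium has density $\rho>0$ and Lam\'e parameters with $\mu>0$ and $d\lambda+2\mu>0$. We write $\Delta^*=\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}$, and $T$ denotes the standard traction for the normal $e_d$. The wave speeds are $c_s=\sqrt{\mu/\rho}$, $c_p=\sqrt{(\lambda+2\mu)/\rho}$ and $c_R=c_s\sqrt y$, where $y\in(0,1)$ solves Rayleigh's equation
\[
y^3-8y^2+24y-16+16(c_s/c_p)^2(1-y)=0 .
\]
The left side is concave on $[0,1]$, negative at $0$ and positive at $1$, so the root is unique and simple. If $d=3$, then $(c_s/c_p)^2<3/4$ and the left side is negative at $4/9$. Hence
\begin{equation}
\label{ratio}
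2/3<c_R/c_s<1\qquad(d=3).
\end{equation}

Let $R_0(\omega)$ be the convolution with the radiating fundamental tensor
\[
\Pi_\omega=\mu^{-1}G_{\omega/c_s}\mathbb I+(\rho\omega^2)^{-1}\nabla\nabla^\top(G_{\omega/c_s}-G_{\omega/c_p}),
\]
where $G_k$ is the Helmholtz fundamental solution. For $\psi\in\V:=\widetilde H^{1/2}(\G)^d$, the double-layer potential $\D_\omega\psi$ is the radiating solution of $\Delta^*u+\rho\omega^2u=0$ off $\overline\G$ with displacement jump $\psi$ and no traction jump. Its transpose is $\D_\omega^\top g=TR_0(\omega)g|_\G$. The hyper-singular operator is
\[
N_\omega:\V\to H^{-1/2}(\G)^d,\qquad N_\omega\psi=T\D_\omega\psi|_\G .
\]
The radiating solution of $\Delta^*u+\rho\omega^2u=-g$ with $Tu=0$ on both faces of $\G$ is $u=R(\omega)g$, where
\begin{equation}
\label{resolvent}
R(\omega)=R_0(\omega)-\D_\omega N_\omega^{-1}\D_\omega^\top .
\end{equation}
The operator $N_\omega$ is holomorphic in $\Re\omega>0$, and the points at which it is not invertible are the resonances. We fix an arbitrary open ball $B\supset\overline\G$ in $\R^d$ and study
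\[
\K(\omega)=\|N_\omega^{-1}\|_{L^2(\G)\to L^2(\G)},\qquad \|R(\omega)\|_B=\|R(\omega)\|_{L^2(B)\to L^2(B)} .
\]
Constants in $\lesssim$ and $\asymp$ do not depend on $\omega$. Plain norms and the products $\la\cdot,\cdot\ra$ are those of $L^2$, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$.

Put $h=c_R/\omega$, $\kappa_p=c_R/c_p$ and $\kappa_s=c_R/c_s$. We use the unitary Fourier transform
\[
\widehat\psi(\xi)=(2\pi h)^{-(d-1)/2}\int_{\R^{d-1}}e^{-ix\cdot\xi/h}\psi(x)\,dx,\qquad r=|\xi|,\qquad p=r^2-1,
\]
so that Rayleigh waves have $r=1$. A function of $\xi$ and its Fourier multiplier are denoted by the same letter. For $\alpha=p,s$ let $\gamma_\alpha=(r^2-\kappa_\alpha^2)^{1/2}$, with $\gamma_\alpha=-i|\gamma_\alpha|$ when $r<\kappa_\alpha$. Let $P_1$ and $P_2$ be the orthogonal projections onto $(\xi,0)$ and $e_d$, and let $P_3=\mathbb I-P_1-P_2$, which vanishes for $d=2$. Then (see~\cite{HD92})
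\begin{equation}
\label{symbol}
N_\omega\psi=-\frac{\mu}{2\kappa_s^2}H\psi\big|_\G,\qquad H=h^{-1}M,\qquad M(\xi)=\sum_{j=1}^3m_j(r)P_j(\xi),
\end{equation}
where
\[
m_1=\frac F{\gamma_s},\qquad m_2=\frac F{\gamma_p},\qquad m_3=\kappa_s^2\gamma_s,\qquad F=4r^2\gamma_p\gamma_s-(2r^2-\kappa_s^2)^2 .
\]
To check this, take $h=1$. The fields $(i\xi,-\gamma_p)e^{ix\cdot\xi-\gamma_px_d}$ and $(\gamma_s\xi/r,ir)e^{ix\cdot\xi-\gamma_sx_d}$ have longitudinal and normal tractions $\mu(-2ir\gamma_p,2r^2-\kappa_s^2)$ and $\mu(\kappa_s^2-2r^2,-2ir\gamma_s)$. By symmetry, a normal jump is twice the normal displacement of the upper face and produces no tangential traction. Eliminating one amplitude gives $m_2$. Exchanging the two roles gives $m_1$, and $m_3$ is the antiplane symbol.

The following properties are read off from these formulas.
\begin{itemize}
\item[(M1)] $M$ is smooth for $r\ne\kappa_p,\kappa_s$ and is a symbol of order one at infinity, with $m_j\asymp r$. For $r\ne\kappa_p,\kappa_s$ the only zeros of the $m_j$ are simple zeros of $m_1$ and $m_2$ at $r=1$. All $m_j$ are positive for $r>1$, and $m_1(0)=m_3(0)$.
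\item[(M2)] $\Im m_j=0$ for $r>\kappa_s$, and $\Im m_j<0$ for all but finitely many $r<\kappa_s$.
\item[(M3)] Near $r=\kappa_\alpha$ one has $m_j=\gamma_\alpha^{\ell}\,e(\gamma_\alpha)$, where $\ell=\ell(j,\alpha)\in\{-1,0,1\}$, $e$ is analytic and $e(0)\ne0$. If $\ell\ne0$, then $e(0)$ is real.
\end{itemize}
We denote the radiated power by
\begin{equation}
\label{power}
E(\psi)=-\Im\la H\psi,\psi\ra=h^{-1}\sum_j\int|\Im m_j|\,|P_j\widehat\psi|^2d\xi .
\end{equation}
By (M1), $N_\omega$ satisfies a G\aa rding inequality. If $N_\omega\psi=0$, then $E(\psi)=0$, and the entire function $\widehat\psi$ vanishes. Thus $N_\omega$ is invertible for $\omega>0$, its inverse is continuous in $\omega$, and only small $h$ needs attention.

For $x$ near the edge $\pa\G$, let $n(x)\in\R^{d-1}$ be the inward unit normal at the nearest point of $\pa\G$. For $d=3$ let $\tau=n^\perp$, and write $\xi=\xi_\tau\tau+\xi_nn$. For $d=2$ we set $\xi_\tau=0$.

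\begin{definition}
\label{def:ray}
Let $d=3$. A ray of length $L$ is a Lipschitz curve $x:(0,L)\to\overline\G$ with $|\dot x|=1$ almost everywhere and $\ddot x=n(x)\iota$, where $\iota$ is a non-negative measure carried by the set of contact times $\{t:x(t)\in\pa\G\}$. At a contact time $\dot x\cdot\tau$ is continuous, and we put
\[
s(\G)=\lim_{L\to\infty}\ \sup_{\text{rays of length }L}\ \inf_{\text{contact times}}|\dot x\cdot\tau| .
\]
For $d=2$ we put $s(\G)=0$.
\end{definition}

A ray is straight in $\G$, is reflected specularly, and may glide along convex parts of the edge. The number $|\dot x\cdot\tau|$ is the sine of the angle of incidence. For a convex crack in $\R^3$ the edge is itself a ray, so $s(\G)=1$.

\section{Stability analysis: away from the Rayleigh wave number}
\label{sec:3}

Let $q=p/\la\xi\ra^2$, $w_1=|qm_1|$, $w_2=|qm_2|$, $w_3=|m_3|$ and $W=\sum_jw_j^{1/2}P_j$. Define
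\[
\|\psi\|_X^2=\|\psi\|^2+h^{-1}\|W\psi\|^2,\qquad
\|f\|_{X'}=\sup\{|\la f,\varphi\ra|:\varphi\in\V,\ \|\varphi\|_X\le1\}.
\]
The first formula is also used for functions that are not supported in $\overline\G$. Note that $\|f\|_{X'}\le\|f\|_{L^2(\G)}$, and that bounded multipliers commuting with the $P_j$ are bounded for $\|\cdot\|_X$.

Fix $\chi_0\in C_c^\infty((\kappa_s,\infty))$, real and equal to one near $1$, and split $M=M^0+M^1$ with $M^0=\chi_0(r)M$. The matrix $M^0$ is smooth and Hermitian. For vectors $u,v$ we have $|M^0u|\lesssim|Wu|$ and $|M^1u\cdot\overline v|\lesssim|Wu||Wv|$. Therefore
\begin{equation}
\label{cont}
h^{-1}|\la M^1\psi,\varphi\ra|\lesssim\|\psi\|_X\|\varphi\|_X,\qquad
|\la H\psi,\varphi\ra|\lesssim h^{-1/2}\|\psi\|_X\|\varphi\|_X .
\end{equation}
The singularities of the symbol enter only through the next lemma, which is proved in the Appendix.

\begin{lemma}
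\label{glancing}
(i). On $\V$, the norm $\|\cdot\|_X$ is uniformly equivalent to the one in which $w_j$ is replaced near $r=\kappa_\alpha$ by $(|r-\kappa_\alpha|+h)^{\ell/2}$. The norms for $h$ and $h(1+hz)$ are uniformly equivalent for bounded real $z$. There is $k_0$ such that, for $\psi\in\V$, $\eta\in\R^{d-1}$ and $\eps>0$,
\begin{equation}
\label{temperate}
\|e^{ix\cdot\eta}\psi\|_X\lesssim\la\eta\ra^{k_0}\|\psi\|_X,\qquad
\|P_3\widehat\psi\|+\|\widehat\psi\|_{L^2(|r-1|>\eps)}\le C_\eps h^{1/4}\|\psi\|_X .
\end{equation}
(ii). Let $\psi_h,\varphi_h\in\V$ be bounded in $X$ along a sequence $h\to0$, and let $\xi'=\xi+h(\eta+z\xi)$ with $\eta$ and $z$ bounded. If $E(\psi_h)\to0$, then
\[
h^{-1}\int\big|(W(\xi')-W(\xi))\widehat\psi_h(\xi)\big|^2d\xi\to0,\qquad
h^{-1}\int\big|(M^1(\xi')-M^1(\xi))\widehat\psi_h(\xi)\cdot\overline{\widehat\varphi_h(\xi)}\big|\,d\xi\to0 .
\]
Without the assumption on $E$, the same holds for the integrals over $r\ge\kappa_s+\eps$.
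\end{lemma}

The following estimate holds for every crack, trapping or not.

\begin{lemma}
\label{apriori}
For small $h$ and all $\psi\in\V$, one has $\|\psi\|_X\lesssim\|\psi\|+\|H\psi\|_{X'}$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence $h\to0$ with $\|\psi_h\|_X=1$, $\|\psi_h\|\to0$ and $\|H\psi_h\|_{X'}\to0$. Then $E(\psi_h)\to0$ by~(\ref{power}). We show that $\|\psi_h\|_X\to0$.

\begin{itemize}\item Localization:\end{itemize}

Let $\chi\in C_c^\infty(\R^{d-1})$ be real and let $\varphi_h\in\V$ be bounded in $X$. Write $\chi$ as a superposition of the functions $e^{ix\cdot\eta}$. Lemma~\ref{glancing}(ii) gives $h^{-1}\la[M^1,\chi]\psi_h,\varphi_h\ra\to0$, the integral in $\eta$ being dominated by~(\ref{cont}) and~(\ref{temperate}). Also $h^{-1}[M^0,\chi]$ is bounded on $L^2$. Hence $\|H(\chi\psi_h)\|_{X'}\to0$, and so $E(\chi\psi_h)\to0$.

By a partition of unity it suffices to treat a bounded sequence $\psi_h$ supported in a small ball. There is then an open cone $\mathcal C$ such that $\psi_h(\cdot-z)\in\V$ for all small $z\in\mathcal C$. Let $g(\xi)=\int e^{-iz\cdot\xi}dk(z)$, where $k$ is a finite matrix-valued measure with bounded support, carried by $\mathcal C\cup\{0\}$. If $g$ commutes with the $P_j$, then $g\psi_h$ belongs to $\V$ and is bounded in $X$. Thus
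\begin{equation}
\label{test}
\la H\psi_h,g\psi_h\ra\to0 .
\end{equation}
If $k$ is scalar, it is enough that all moments of $|k|$ be finite. Indeed, restricting $k$ to $|z|\le h^{-1/2}$ changes $g$ by $O(h^\infty)$.

\begin{itemize}\item Large $\xi$:\end{itemize}

Let $a\ge0$ be smooth and even, with $a(t)=0$ for $|t|\le2$ and $a(t)=1$ for $|t|\ge3$. Write $a(t)-1=\int_\R e^{-izt}k(z)\,dz$, where $k$ is real, even and rapidly decreasing. For a unit vector $e\in\mathcal C$ put
\[
g(\xi)=1+2\int_0^\infty e^{-iz\,e\cdot\xi}k(z)\,dz,\qquad\text{so that}\quad\Re g=a(e\cdot\xi).
\]
Take the real part of~(\ref{test}). The term with $\Im M$ is $O(E(\psi_h))$, and $m_j\asymp w_j$ for $r\ge2$. Hence $h^{-1}\int_{|e\cdot\xi|\ge3}|W\widehat\psi_h|^2\to0$. Using $d-1$ independent vectors $e$, we find $r_0\ge2$ with
\begin{equation}
\label{large}
h^{-1}\int_{r\ge r_0}|W\widehat\psi_h|^2d\xi\to0 .
\end{equation}

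\begin{itemize}\item Bounded $\xi$:\end{itemize}

By (M1) and (M3), the arguments of $pm_1$, $pm_2$ and $m_3$ are continuous on $[0,r_0]$ apart from jumps of $\pm\pi/2$. Each is therefore within $\pi/3$ of a continuous function. The Weierstrass theorem gives polynomials $b_j$ in $r^2$, with $b_1,b_2$ divisible by $p$ and $b_1(0)=b_3(0)$, such that
\[
\Re(m_j\overline{b_j})\asymp|m_jb_j|\asymp w_j\qquad\text{for }r\le r_0 .
\]
Since $b_1(0)=b_3(0)$, the matrix $b=\sum_jb_jP_j$ is a polynomial in $\xi$. Let $k\in C_c^\infty(\mathcal C)$ be a probability density concentrated near the origin, so that $g_0(\xi)=\int e^{-iz\cdot\xi}k(z)\,dz$ is close to one for $r\le r_0$. Then $g=g_0b$ is allowed in~(\ref{test}), and $\Re(m_j\overline{g_0b_j})\gtrsim w_j$ for $r\le r_0$. With~(\ref{large}) this gives $h^{-1}\|W\psi_h\|^2\to0$, as required.
\end{proof}

\begin{theorem}
\label{equiv}
For large $\omega$,
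\[
\K(\omega)\asymp\|N_\omega^{-1}\|_{X'\to X}\asymp1+\omega\|R(\omega)\|_B .
\]
Moreover, there is $c>0$ such that $N_{\omega'}$ is invertible and $\|R(\omega')\|_B\lesssim\K(\omega)/\omega$ for all complex $\omega'$ with $|\omega'-\omega|\le c/\K(\omega)$.
\end{theorem}
\begin{proof}
\leavevmode
\begin{itemize}\item The two norms of $N_\omega^{-1}$:\end{itemize}

Let $\chi\in C_c^\infty(\G)$ and $|\xi_0|=1$. The transform of $\chi e^{ix\cdot\xi_0/h}$ decays rapidly in $|\xi-\xi_0|/h$, while $m_2$ is locally integrable and vanishes at $1$. Hence
\begin{equation}
\label{packet}
\|H(\chi e^{ix\cdot\xi_0/h}e_d)\|_{L^2(\G)}\le C_\chi,
\end{equation}
and so $\K\gtrsim1$. Lemma~\ref{apriori} gives $\|N_\omega^{-1}\|_{L^2\to X}\lesssim\K$. The operator $N_\omega$ equals its transpose and $\|\overline\psi\|_X=\|\psi\|_X$, so $\|N_\omega^{-1}\|_{X'\to L^2}\lesssim\K$. A second use of the lemma gives $\|N_\omega^{-1}\|_{X'\to X}\lesssim\K$. The reverse inequality is trivial.

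\begin{itemize}\item From $N_\omega^{-1}$ to the resolvent:\end{itemize}

Let $\varpi=(1+ih)\omega$ and $v=\D_\varpi\psi$. The symbol of $N_\varpi$ is obtained by replacing $m_j(r)$ in~(\ref{symbol}) by $(1+ih)m_j(r/(1+ih))$. The imaginary part of this function is $O(h)$ near $r=1$. Elsewhere its modulus is bounded by a multiple of the regularized weight in Lemma~\ref{glancing}(i). Betti's formula therefore gives
\[
\omega\|v\|_{L^2(\R^d)}^2\asymp\rho\,\Im(\varpi^2)\|v\|_{L^2(\R^d)}^2=\Im\la N_\varpi\psi,\psi\ra\lesssim\|\psi\|_X^2 .
\]
Let $|\omega'-\omega|\le1$ and let $\zeta\in C_c^\infty(\R^d)$ equal one on $B$. The fields $\D_{\omega'}\psi$ and $\zeta v$ have the same jumps, so
\begin{equation}
\label{compare}
\D_{\omega'}\psi-\zeta v=R_0(\omega')g,\qquad g=\rho(\omega'^2-\varpi^2)\zeta v+[\Delta^*,\zeta]v .
\end{equation}
Caccioppoli's inequality gives $\|g\|\lesssim\omega\|v\|$. We use the standard fact that the cut-off free Helmholtz resolvent is $O(|k|^{j-1})$ from $L^2$ to $H^j$, $j=0,2$, for large $\Re k$ and bounded $\Im k$. By the formula for $\Pi_\omega$, the operator $R_0(\omega')$ is $O(\omega^{-1})$ on $L^2$ of any ball. Thus
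\begin{equation}
\label{Dbound}
\|\D_{\omega'}\|_{X\to L^2(B)}\lesssim\omega^{-1/2},\qquad\|\D_{\omega'}^\top\|_{L^2(B)\to X'}\lesssim\omega^{-1/2}
\end{equation}
for every ball $B$, and~(\ref{resolvent}) gives $\omega\|R(\omega)\|_B\lesssim\K$.

Taking tractions in~(\ref{compare}) yields $(N_{\omega'}-N_\varpi)\psi=\D_{\omega'}^\top g$. Hence $N_{\omega'}-N_\omega$ is uniformly bounded from $X$ to $X'$, and by Schwarz's lemma its norm is $O(|\omega'-\omega|)$. A Neumann series and~(\ref{Dbound}) prove the last assertion of the theorem.

\begin{itemize}\item From the resolvent to $N_\omega^{-1}$:\end{itemize}

Suppose that $\Delta^*u+\rho\omega^2u=-g$ in $B\setminus\overline\G$ and $Tu=f$ on both faces of $\G$. Testing with a cut-off multiple of $u$, and using the Korn and trace inequalities in the two half-spaces, we obtain for the jump $[u]$ the bound
\[
\|[u]\|_{L^2(\G)}\lesssim\omega^{1/2}\|u\|_{L^2(B)}+\omega^{-3/2}\|g\|_{L^2(B)}+\omega^{-1}\|f\|_{L^2(\G)} .
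\]
Put $Q=1+\omega\|R(\omega)\|_B$. The choice $u=R(\omega)g$ shows that $N_\omega^{-1}\D_\omega^\top:L^2(B)\to L^2(\G)$ has norm $O(\omega^{-1/2}Q)$. So has its transpose $\D_\omega N_\omega^{-1}$. The choice $u=\D_\omega N_\omega^{-1}f$ now gives $\K\lesssim Q$.
\end{proof}

\section{Stability analysis: Rayleigh waves}
\label{sec:4}

By Lemma~\ref{apriori} and~(\ref{temperate}), it remains to understand the $L^2$ mass at $r=1$. We follow it in phase space.

\subsection{The reflection law at the edge}
\label{sec:4.1}

Let $\psi_h\in\V$ be bounded in $X$ along a sequence $h\to0$. For a scalar Schwartz symbol $a(x,\xi)$, let $a^{\rm w}$ be its semiclassical Weyl quantization; see~\cite{Z12} for the calculus and for semiclassical measures. If $a=\int e^{ix\cdot\eta}a_\eta(\xi)\,d\eta$, then
\begin{equation}
\label{weyl}
a^{\rm w}=\int a_\eta(hD-h\eta/2)\,e^{ix\cdot\eta}\,d\eta .
\end{equation}
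By~(\ref{temperate}), $\|a^{\rm w}\psi_h\|_X$ is bounded by a Schwartz seminorm of $a$.

Write $qM=W\Sigma W$, where $\Sigma=\sum_j(qm_j/w_j)P_j$ is bounded, and put $v_h=h^{-1/2}W\psi_h$. We pass to a subsequence along which the $L^2$-bounded sequences $\psi_h$ and $(v_h,\Sigma v_h)$ have matrix-valued semiclassical measures. Let $\mathfrak M$ be the measure of $\psi_h$. By~(\ref{temperate}) it is carried by $\overline\G\times\{r=1\}$, satisfies $P_3\mathfrak M=0$, and its trace has mass $\lim\|\psi_h\|^2$. The non-negative measure
\[
\sigma=\tfrac12\tr\big[(m_1'(1)P_1+m_2'(1)P_2)\mathfrak M\big]
\]
has comparable mass. We define a second measure $\Lambda$ by
\[
\int\overline b\,d\Lambda=\lim_{h\to0}\big\la\Sigma v_h,(\la\xi\ra^2b)^{\rm w}v_h\big\ra .
\]
Then $\int\la\xi\ra^{-2}d|\Lambda|<\infty$. Since $\Sigma$ is smooth and positive for $r>1$, we have $\Lambda\ge0$ there.

If $E(\psi_h)\to0$, every Schwartz symbol is called admissible. Otherwise a symbol is admissible if it vanishes for $r\le\kappa_s+\eps$ with some $\eps>0$.

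\begin{lemma}
\label{limits}
If $a$ and $b$ are admissible and $a$ is real, then
\[
\Im\la H\psi_h,a^{\rm w}\psi_h\ra\to\int\xi\cdot\nabla_xa\,d\sigma,\qquad
\la H\psi_h,(pb)^{\rm w}\psi_h\ra\to\int\overline b\,d\Lambda .
\]
In particular, $\int b\,d\Lambda$ is real for real admissible $b$.
\end{lemma}
\begin{proof}
Since $a^{\rm w}$ is self-adjoint,
\[
2i\Im\la H\psi_h,a^{\rm w}\psi_h\ra=h^{-1}\big\la\big([a^{\rm w},M^0]+[a^{\rm w},M^1]+(M-M^*)a^{\rm w}\big)\psi_h,\psi_h\big\ra .
\]
Insert~(\ref{weyl}) in the last two terms and fix $\eta$. The second term tends to zero by Lemma~\ref{glancing}(ii). The third is $O(E(\psi_h)^{1/2})$, and it vanishes for small $h$ if $a=0$ for $r\le\kappa_s+\eps$. Dominated convergence applies by~(\ref{cont}) and~(\ref{temperate}).

The first term tends to $i\int\tr(\nabla_xa\cdot\nabla_\xi M\,d\mathfrak M)$. Because $(\mathbb I-P_3)(\nabla_\xi P_3)(\mathbb I-P_3)=0$, we have on $r=1$
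\[
(\mathbb I-P_3)(\nabla_\xi M)(\mathbb I-P_3)=\xi\,\big(m_1'(1)P_1+m_2'(1)P_2\big).
\]
This gives the first limit.

Let $A=(\la\xi\ra^2b)^{\rm w}$. Then $(pb)^{\rm w}=qA+hb_h^{\rm w}$ with $b_h$ bounded in the Schwartz class. By~(\ref{cont}),
\[
\la H\psi_h,(pb)^{\rm w}\psi_h\ra=\la\Sigma v_h,h^{-1/2}WA\psi_h\ra+o(1).
\]
Lemma~\ref{glancing}(ii) and~(\ref{weyl}) show that $h^{-1/2}\|[W,A]\psi_h\|\to0$, which gives the second limit. The last assertion is the first limit with $a=pb$.
\end{proof}

For $x\in\pa\G$ and $|\xi_\tau|\le1$, put $\xi^\pm=\xi_\tau\tau\pm(1-\xi_\tau^2)^{1/2}n$.

\begin{lemma}
\label{reflection}
(i). If $\|H\psi_h\|_{X'}\to0$, there is a finite measure $\beta\ge0$ on $\pa\G\times\{\kappa_s\le|\xi_\tau|\le1\}$ such that, for every smooth $a$,
\begin{equation}
\label{transport}
\int\xi\cdot\nabla_xa\,d\sigma+\pi\int\frac{a(x,\xi^+)-a(x,\xi^-)}{|\xi^+-\xi^-|}\,d\beta=0 .
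\end{equation}
For $|\xi_\tau|=1$ the quotient means $n\cdot\nabla_\xi a$. For $d=2$ one has $\beta=0$.

(ii). Let $d=3$, and let $f_h=H\psi_h|_\G$ be bounded in $L^2(\G)$. Let $a\in C_c^\infty(\{r>\kappa_s\})$ be real. Suppose that over $\pa\G$ its support lies in $\kappa_s<|\xi_\tau|<1$ and that $a(x,\xi^+)=a(x,\xi^-)$. Then, with $f_h$ extended by zero,
\[
\Im\la f_h,a^{\rm w}\psi_h\ra\to\int\xi\cdot\nabla_xa\,d\sigma .
\]
\end{lemma}
\begin{proof}
In case (i) we have $E(\psi_h)\to0$. In case (ii) we work over the edge only in the region $|\xi_\tau|>\kappa_s$. Thus all symbols below are admissible.

\begin{itemize}\item Inward symbols:\end{itemize}

Write $b(x,\xi)=\int e^{-iz\cdot\xi}k(x,z)\,dz$. Call $b$ inward if, for some $\eps>0$, $k(x,z)=0$ whenever $\operatorname{dist}(x,\pa\G)\le\eps$ and $z\cdot n(x)\le\eps$. The operator $b^{\rm w}$ superposes displacements by $hz$. Cutting $k$ off smoothly to $|z|\le h^{-1/4}$ changes $b$ by $O(h^\infty)$ in the Schwartz class. After this cut-off, each displacement near the edge increases the signed distance to $\pa\G$ by at least $\eps h-O(h^{3/2})>0$. So the modified operator preserves $\V$. Hence, for inward $b$,
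\begin{equation}
\label{inward}
\la H\psi_h,b^{\rm w}\psi_h\ra=
\begin{cases}
o(1)&\text{in case (i)},\\
\la f_h,b^{\rm w}\psi_h\ra+o(1)&\text{in case (ii)}.
\end{cases}
\end{equation}

\begin{itemize}\item Structure of $\Lambda$:\end{itemize}

If $b$ is inward, so is $pb$, and $\|(pb)^{\rm w}\psi_h\|\to0$. By~(\ref{inward}) and Lemma~\ref{limits}, $\int\overline b\,d\Lambda=0$ in both cases. Symbols vanishing for $x$ near $\pa\G$ are inward, so $\Lambda$ is carried by $\{x\in\pa\G\}$.

Now take
\begin{equation}
\label{product}
b=\varphi(x,\xi_\tau)g(\xi_n),\qquad g(\xi_n)=\int e^{-iz\xi_n}k(z)\,dz,\qquad k\in C_c^\infty((0,\infty)),
\end{equation}
where $\varphi\in C_c^\infty$ is real and supported near the edge. The marginal of $\varphi\Lambda$ in $\xi_n$ is a real measure whose Fourier transform vanishes on an open half-line. By conjugation it vanishes on the opposite half-line as well. The marginal is therefore a polynomial times $d\xi_n$. It is a constant times $d\xi_n$, since it integrates $\la\xi_n\ra^{-2}$ absolutely. We conclude that
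\begin{equation}
\label{liouville}
\Lambda=\beta\otimes d\xi_n
\end{equation}
for a Radon measure $\beta$ in the variables $(x,\xi_\tau)$, $x\in\pa\G$. As $\Lambda\ge0$ for $|\xi_n|>1$, we have $\beta\ge0$.

In case (i) we locate $\beta$ further. By (M2) and $E(\psi_h)\to0$, the functions $\widehat v_h$ tend to zero locally in $L^2$ on $\{r<\kappa_s\}$, with finitely many values of $r$ removed. Hence $\Lambda$ vanishes there, and~(\ref{liouville}) forces $\beta=0$ for $|\xi_\tau|<\kappa_s$. Next take $\varphi\ge0$ supported in $|\xi_\tau|>1$, and $0\ne k\ge0$. Since $\varphi g=p\cdot(\varphi g/p)$ is inward,
\[
0=\int\frac{\varphi\overline g}p\,d\Lambda=\int\varphi\,\frac{\pi}{\sqrt{\xi_\tau^2-1}}\int e^{-z\sqrt{\xi_\tau^2-1}}k(z)\,dz\,d\beta .
\]
Thus $\beta=0$ for $|\xi_\tau|>1$.

\begin{itemize}\item The transport equation:\end{itemize}

We may assume that $a$ is real and compactly supported. If $a$ vanishes for $x$ near the edge, it is inward, and both assertions follow from~(\ref{inward}) and Lemma~\ref{limits}. So let $a$ be supported in a thin collar of the edge.

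Choose $0\ne k\ge0$ in $C_c^\infty((0,1))$ in~(\ref{product}). Then $\Re g>0$ on $[-1,1]$. Split $a/g$ on $r=1$ into its even and odd parts in $\xi_n$. Whitney's theorem on smooth even functions gives $a_0,a_1\in C_c^\infty$ such that the inward symbol
\[
a_+=g(\xi_n)\big(a_0(x,\xi_\tau)+\xi_na_1(x,\xi_\tau)\big)
\]
equals $a$ on $r=1$. In case (ii), $a_0$ and $a_1$ can be taken with support in $\kappa_s<|\xi_\tau|<1$. Since $a$ is real, $\Im a_+=pb$ for a real Schwartz symbol $b$. Lemma~\ref{limits} gives
\begin{equation}
\label{almost}
\Im\la H\psi_h,a_+^{\rm w}\psi_h\ra\to\int\xi\cdot\nabla_xa\,d\sigma-\int b\,d\Lambda .
\end{equation}
The function $a_+$ is entire in $\xi_n$ and decays in the lower half-plane. For $|\xi_\tau|<1$, the residue theorem yields
\[
\int_\R b\,d\xi_n=\Im\ \mathrm{p.v.}\!\int_\R\frac{a_+}{\xi_n^2-(1-\xi_\tau^2)}\,d\xi_n=-\pi\,\frac{a(x,\xi^+)-a(x,\xi^-)}{|\xi^+-\xi^-|}.
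\]
The two outer expressions also agree for $|\xi_\tau|=1$, by continuity. Together with~(\ref{inward}), (\ref{liouville}) and~(\ref{almost}), this proves (i). In case (ii) the quotient vanishes and $\|(a_+-a)^{\rm w}\psi_h\|\to0$, which proves (ii).
\end{proof}

\subsection{Stability: non-trapping cracks}
\label{sec:4.2}

\begin{theorem}
\label{main1}
Assume that $s(\G)<c_R/c_s$, which is always true for $d=2$. Then
\[
\|N_\omega^{-1}\|_{L^2(\G)\to L^2(\G)}\asymp1\qquad\text{for }\omega\ge1 .
\]
Moreover, there is $\eps>0$ such that the region $\Re\omega\ge1$, $|\Im\omega|\le\eps$ contains no resonance, and $\|R(\omega)\|_B\lesssim|\omega|^{-1}$ there.
\end{theorem}
\begin{proof}
By Theorem~\ref{equiv} it suffices to bound $\|N_\omega^{-1}\|_{X'\to X}$. If this norm is unbounded, there is a sequence $h\to0$ with $\|\psi_h\|_X=1$ and $\|H\psi_h\|_{X'}\to0$. Lemma~\ref{apriori} shows that $\sigma\ne0$, and~(\ref{transport}) holds. For $d=2$ the choice $a=x\xi$ gives $\sigma=0$, a contradiction.

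Let $d=3$. Let $\mathfrak f$ be the measure obtained by spreading $\pi\beta$ uniformly over the segments $\{x\}\times[\xi^-,\xi^+]$. It is carried by $\{x\in\pa\G,\ |\xi|\le1,\ |\xi_\tau|\ge\kappa_s\}$, and~(\ref{transport}) reads
\[
\int\xi\cdot\nabla_xa\,d\sigma+\int n\cdot\nabla_\xi a\,d\mathfrak f=0 .
\]
Normalize $\mathfrak m=\sigma+\mathfrak f$ to have mass one. Write $\sigma=\theta\mathfrak m$ with a Borel function $0\le\theta\le1$ on $\supp\mathfrak m$ that equals one off $\supp\mathfrak f$ and zero off $\supp\sigma$. Then $\mathfrak m$ is a stationary solution of the continuity equation in $\R^4$ for the bounded Borel field $(\theta\xi,(1-\theta)n)$.

The superposition principle~\cite[Theorem 8.2.1]{AGS08} states that, on any interval $[0,U]$, such a solution is the family of time marginals of a probability measure on absolutely continuous integral curves of the field. Almost all of these curves stay in $\supp\mathfrak m$, and the mean of $\int_0^U\theta\,du$ is $U\sigma(\R^4)$. Hence there is a curve in $\supp\mathfrak m$ with
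\[
\frac{dx}{du}=\theta\xi,\qquad\frac{d\xi}{du}=(1-\theta)n(x),\qquad\int_0^U\theta\,du\ge U\sigma(\R^4).
\]
Parametrize $x$ by $t=\int_0^u\theta$. Since $|\xi|=1$ wherever $\theta>0$, the result is a ray, with $\iota$ the image of $(1-\theta)\,du$.

Consider a contact time. If $\dot x$ is continuous there, it is tangent to the edge and $|\dot x\cdot\tau|=1$. If $\dot x$ jumps, the curve runs through $\supp\mathfrak f$ with $x$ and $\xi_\tau$ fixed, so $|\dot x\cdot\tau|\ge\kappa_s$. As $U$ is arbitrary, $s(\G)\ge\kappa_s$, contrary to the assumption.
\end{proof}

\begin{corollary}
\label{decay}
Let $d=3$ and $s(\G)<c_R/c_s$. Let $u$ solve $\rho\,\pa_t^2u=\Delta^*u$ off $\overline\G$, with $Tu=0$ on both faces and with initial data $(u_0,u_1)\in H^1(\R^3\setminus\overline\G)^3\times L^2(\R^3)^3$ supported in $B$. There are $C,\eps>0$, independent of the data, such that the elastic energy of $u(t)$ in $B$ is at most $Ce^{-2\eps t}\|(u_0,u_1)\|^2_{H^1\times L^2}$ for $t\ge0$.
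\end{corollary}
\begin{proof}
For $d=3$ the tensor $\Pi_\omega$ is entire in $\omega$. The static operator $N_0$ is invertible by Korn's inequality, and negative $\omega$ are reached by conjugation. Thus, for a large ball $B'$, the resolvent is holomorphic in a strip $|\Im\omega|\le\eps$, with $\|R(\omega)\|_{B'}\lesssim(1+|\omega|)^{-1}$.

Let $\vartheta$ be smooth, zero for $t\le0$ and one for $t\ge1$. Then $v=\vartheta u$ solves the wave equation with a source supported in $[0,1]\times B'$, whose $L^2$ norm is bounded by the norm of the data. Take the Fourier--Laplace transform in $t$ and shift the contour to $\Im\omega=-\eps$. Plancherel's theorem bounds $e^{\eps t}v$ and $e^{\eps t}\pa_tv$ in $L^2(\R\times B')$. Caccioppoli's inequality then bounds the integral of $e^{2\eps t}$ times the energy in a slightly smaller ball $B''$. By the finite speed of propagation, the energy in $B$ at time $t$ is at most the energy in $B''$ at any time in $[t-1,t]$, and the claim follows.
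\end{proof}

The hypothesis of Theorem~\ref{main1} can be met in three dimensions.

\begin{theorem}
\label{example}
For every $s_0>1/2$ there is a smooth simply connected flat crack in $\R^3$ with $s(\G)\le s_0$. By~(\ref{ratio}), the crack obtained for $s_0=2/3$ satisfies Theorem~\ref{main1} and Corollary~\ref{decay} for all admissible Lam\'e parameters.
\end{theorem}
\begin{proof}
Start from an equilateral triangle of side one. Replace each side by a circular arc of large radius $\varrho$ that has the same end points and bulges inwards. Round off each corner smoothly within a distance $\delta\ll1/\varrho$ of the vertex, and call the three new arcs caps. This can be done so that $n\cdot e\ge1/4$ on each cap and on its two adjacent sides, where $e$ is the inward unit bisector at that vertex. For large $\varrho$ and small $\delta$ the following hold.
\begin{enumerate}
\item A chord joining two different sides makes an angle at most $\pi/6+O(1/\varrho)$ with the normal at one of its ends. The same is true of a chord joining a cap to the opposite side. At that end $|\dot x\cdot\tau|<s_0$.
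\item No chord joins a side to itself. Contacts on a side are isolated, since near such a contact the squared distance to the centre of its circle is strictly convex in $t$.
\item No chord joins two different caps, because the side between them is in the way.
\item The two chords meeting at a point $x$ of a side lie in the half-plane $\{y:(y-x)\cdot n(x)\ge0\}$. This half-plane misses at least one adjacent cap, since $(y-x)\cdot n(x)=-|y-x|^2/(2\varrho)$ at the two adjacent vertices $y$.
\end{enumerate}
Take a ray with $|\dot x\cdot\tau|\ge s_0$ at all contacts, and discard a piece of length two at each end. By these four facts, every remaining contact on a side is preceded and followed by contacts on one and the same adjacent cap, and the ray never passes from one cap to another. So all its contacts satisfy $n\cdot e\ge1/4$ for a single $e$. Since $\dot x\cdot e$ changes by at most two, $\iota$ has mass at most $8$. The remaining length is therefore
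\[
\int|\dot x|^2dt=\big[x\cdot\dot x\big]-\int x\cdot n\,d\iota\le10\max_{\overline\G}|x| .
\]
Such rays have bounded length, so $s(\G)\le s_0$.
\end{proof}

\subsection{Instability: trapping cracks}
\label{sec:4.3}

From now on $d=3$. A ray is called ordinary if it has finitely many contacts and all are transversal. The next lemma is a planar case of a fact from the theory of generalized bicharacteristics~\cite{MS78}. A direct proof is given in the Appendix.

\begin{lemma}
\label{ordinary}
Suppose that the curvature of $\pa\G$ has no zero of infinite order, and let $s<s(\G)$. Then there are ordinary rays of every length with $|\dot x\cdot\tau|>s$ at all contacts.
\end{lemma}

\begin{theorem}
\label{main2}
Suppose that the curvature of $\pa\G$ has no zero of infinite order and that $s(\G)>c_R/c_s$. Then
\[
\limsup_{\omega\to\infty}\|N_\omega^{-1}\|_{L^2(\G)\to L^2(\G)}=\infty,\qquad\limsup_{\omega\to\infty}\omega\|R(\omega)\|_B=\infty .
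\]
For a convex crack the condition on $s(\G)$ holds for all Lam\'e parameters.
\end{theorem}
\begin{proof}
We use only densities parallel to $e_d$, on which $M$ acts as the scalar $m_2$. Let $\HH$ be the operator in $L^2(\G)$ associated with the closed sectorial form $\la H\psi,\varphi\ra$ on $\widetilde H^{1/2}(\G)$. It has compact resolvent and $\Im\la\HH\psi,\psi\ra\le0$, so $e^{-it\HH}$, $t\ge0$, is a contraction semigroup. Put $v_0=m_2'(1)>0$ and fix $L>0$.

\begin{itemize}\item A wave packet that does not radiate:\end{itemize}

By Lemma~\ref{ordinary}, there is a non-empty open set $O\subset\G\times\{r=1\}$ of initial states whose rays are ordinary up to the length $v_0L+1$, with $|\dot x\cdot\tau|>\kappa_s$ at all contacts. Choose $\xi_0$, a function $\chi\in C_c^\infty(\G)$ with $\|\chi\|=1$, and $a_0\in C_c^\infty(O)$ with $0\le a_0\le1$ and $a_0=1$ on $\supp\chi\times\{\xi_0\}$.

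Transport $a_0$ along the rays at the speed $v_0$. Since all contacts are transversal, the result $a_t(x,\xi)$ is smooth on $[0,L]\times\overline\G\times\{r=1\}$, and
\[
\pa_ta_t+v_0\,\xi\cdot\nabla_xa_t=0,\qquad a_t(x,\xi^+)=a_t(x,\xi^-)\quad\text{for }x\in\pa\G .
\]
Extend it to a smooth family of symbols as in Lemma~\ref{reflection}(ii).

Let $\Psi(t)=e^{-it\HH}(\chi e^{ix\cdot\xi_0/h})$. By~(\ref{packet}), $\|\HH\Psi(t)\|\le C_\chi$, so $\Psi(t)$ is bounded in $X$ by Lemma~\ref{apriori}. We have
\[
\frac d{dt}\la a_t^{\rm w}\Psi,\Psi\ra=\la(\pa_ta_t)^{\rm w}\Psi,\Psi\ra+2\Im\la\HH\Psi,a_t^{\rm w}\Psi\ra .
\]
The right side is bounded. For fixed $t$, apply Lemma~\ref{reflection}(ii) along subsequences, with $2\sigma=v_0\tr\mathfrak M$. It shows that the right side tends to zero. Hence $\la a_L^{\rm w}\Psi(L),\Psi(L)\ra\to1$, and so $\|\Psi(L)\|\to1$. It follows that $\|\Psi(t)\|\to1$ uniformly on $[0,L]$ and that
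\[
2\int_0^LE(\Psi(t))\,dt=1-\|\Psi(L)\|^2\to0 .
\]

\begin{itemize}\item A quasimode:\end{itemize}

For real $z$ put $\phi(z)=(2\pi)^{-1/2}\int_0^Le^{izt}\sin(\pi t/L)\Psi(t)\,dt$. Integration by parts and Plancherel's theorem give
\[
\int\|\phi\|^2dz\to\frac L2,\quad\int\|(\HH-z)\phi\|^2dz\le\frac{\pi^2}{2L},\quad\int z^2\|\phi\|^2dz=O(1),\quad\int E(\phi)\,dz\to0 .
\]
By Chebyshev's inequality for the measure $\|\phi\|^2dz$, there are bounded real numbers $z_h$ such that $\psi_h=\phi(z_h)/\|\phi(z_h)\|$ satisfies
\[
\|(\HH-z_h)\psi_h\|\le2\pi/L,\qquad E(\psi_h)\to0 .
\]
By Lemma~\ref{apriori}, $\psi_h$ is bounded in $X$.

\begin{itemize}\item Adjusting the frequency:\end{itemize}

Let $\zeta=-z_h/v_0$ and $h'=h(1+h\zeta)$. The operator $H'$ belonging to $h'$ has the symbol $h'^{-1}M(\xi')$, where $\xi'=(1+h\zeta)\xi$. By Lemma~\ref{glancing}(ii), $h^{-1}(M^1(\xi')-M^1(\xi))\psi_h\to0$ in $X'$. Since $\widehat\psi_h$ concentrates at $r=1$,
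\[
h^{-1}(M^0(\xi')-M^0(\xi))\psi_h=\zeta v_0\psi_h+o(1)\quad\text{in }L^2 .
\]
The bounded difference $h'^{-1}-h^{-1}$ contributes $o(1)$ by~(\ref{cont}). The norms for $h$ and $h'$ are equivalent, and both dual norms are at most the $L^2$ norm. Hence, in the norms for $h'$,
\[
\|H'\psi_h\|_{X'}\le2\pi/L+o(1),\qquad\|\psi_h\|_X\ge1 .
\]
As $L$ is arbitrary, Theorem~\ref{equiv} completes the proof.
\end{proof}

\begin{theorem}
\label{disc}
Let $\G$ be the unit disc. There are $c>0$ and frequencies $\omega_l\asymp l$ such that $\K(\omega_l)\ge e^{c\omega_l}$ for all large integers $l$.
\end{theorem}
\begin{proof}
Consider the densities $\psi=u(|x|)e^{il\theta}e_d\in\V$ with $\|\psi\|=1$, where $\theta$ is the polar angle. Fix $b\in(1,1/\kappa_s)$ and let $l/2\le h^{-1}\le bl$. The transform $\widehat\psi$ is given by an integral of $u$ against $J_l(r|x|/h)$. For each $b'<1$, the Bessel function $J_l$ is $O(e^{-cl})$ on $[0,b'l]$. Hence, with a smaller $c$,
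\begin{equation}
\label{bessel}
|\widehat\psi(\xi)|\lesssim e^{-cl}\qquad\text{for }r\le b'lh .
\end{equation}
With $b'=b\kappa_s$, this covers all $r\le\kappa_s$.

Let $e_l(h)$ be the minimum of $\Re\la H\psi,\psi\ra$ over these densities. It is attained, and it is continuous in $h$. For $h^{-1}=l/2$, the bound~(\ref{bessel}) covers $r\le3/2$, while $m_2\gtrsim1$ for $r\ge3/2$. Thus $e_l>0$ for large $l$.

For $h^{-1}=bl$, take a fixed $u\in C_c^\infty((1/b,1))$. The local frequency of $\psi$ is $r=1/(b|x|)\in(\kappa_s,1)$, where $m_2<0$. Therefore
\[
h\Re\la H\psi,\psi\ra\to\int m_2\big(1/(b|x|)\big)\,|u(|x|)|^2dx<0 ,
\]
and $e_l<0$ for large $l$. So $e_l(h_l)=0$ for some intermediate $h_l$.

The form does not couple different angular modes or different polarizations. The minimizer $\psi_l$ therefore solves $(\Re m_2)\psi_l=0$ in $\G$, and $H\psi_l=ih_l^{-1}(\Im m_2)\psi_l$ there. The function $\Im m_2$ is integrable and supported in $r\le\kappa_s$. By~(\ref{bessel}), $H\psi_l|_\G$ is exponentially small, together with each of its derivatives.
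\end{proof}

\begin{remark}
Theorem~\ref{disc} limits the weighted Calder\'on equation of~\cite{BY20}. On the disc it reads $N_\omega[wS_\omega(\phi/w)]=f$, where $S_\omega$ is the single-layer operator and $w=(1-|x|^2)^{1/2}$. For the exponentially small datum $f=N_{\omega_l}\psi_l$, a solution must satisfy $wS_{\omega_l}(\phi/w)=\psi_l$. Since $|\Pi_\omega(x)|\lesssim|x|^{-1}$, this forces $\sup|\phi|\gtrsim1$. The same obstruction applies to every preconditioner whose norm grows polynomially in $\omega$. By Theorem~\ref{main1} it does not arise on the straight arc, which is the model case of~\cite{XY21}.
\end{remark}

\section{Conclusion}
\label{sec:5}

The high-frequency stability of the traction problem on a smooth flat crack is decided by comparing the geometric number $s(\G)$ with the material constant $c_R/c_s$. Below this threshold the edge radiates the Rayleigh waves away, and the optimal estimates hold, which never happens for a smooth cavity. Above it the waves are trapped by total reflection. We have not treated the equality $s(\G)=c_R/c_s$, and the converse is not proved for edges whose curvature has a zero of infinite order. Polygonal and curved cracks also remain open, as does the construction of an explicit frequency-uniform preconditioner in the stable case.

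\section*{Appendix. Singularities of the symbol and tangential rays}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma~\ref{glancing}]
\leavevmode
\begin{itemize}\item An inequality for band-limited functions:\end{itemize}

Consider bounded functions $G$ on $\R$ whose Fourier transforms are supported in a fixed compact interval. They satisfy $G=G*\varphi$ for a fixed $\varphi$ with Fourier transform in $C_c^\infty$. A family of them that is bounded in $L^2(\la t\ra^{-10}dt)$ is therefore a normal family of entire functions. A limit that vanishes on $(-2,-1)$ is zero. By contradiction we obtain, for all $t_0\ge1$ and $\eps>0$,
\begin{equation}
\label{ehrling}
\sup_{|t|\le t_0}|G(t)|^2\le\eps\int_{|t|>1}t^{-10}|G|^2dt+C_{\eps,t_0}\int_{-2}^{-1}|G|^2dt .
\end{equation}
Here the part $|t|\le1$ of the first integral has been absorbed into the left side.

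Fix $j$ and $\kappa=\kappa_\alpha$, and write $\xi=(\kappa+ht)\theta$ with $|\theta|=1$. In a small fixed annulus $|t|\le c/h$ we have $h^{-1}d\xi\asymp dt\,d\theta$ and $w_j\asymp|m_j|\asymp|ht|^{\ell/2}$. For $\psi\in\V$, the inequality~(\ref{ehrling}) applies to
\[
G_\theta(t)=P_j(\theta)\widehat\psi((\kappa+ht)\theta).
\]
The range $|t|>c/h$ is negligible, since $|G_\theta|\lesssim h^{-1}\|\psi\|$. Consequently the quantity
\[
Y_{t_0}(\psi)=h^{\ell/2}\int\sup_{|t|\le t_0}|G_\theta(t)|^2d\theta
\]
is bounded by $C_{t_0}$ times the sum of $\|\psi\|^2$ and the part of $h^{-1}\|W\psi\|^2$ coming from $1<|t|\le c/h$. If $\ell\ne0$, then (M3) gives $|\Im m_j|\asymp h^{\ell/2}$ for $-2<t<-1$. Thus
\begin{equation}
\label{Y}
Y_{t_0}(\psi)\le C_{t_0}\|\psi\|_X^2,\qquad\text{and}\qquad Y_{t_0}(\psi)\le\eps\|\psi\|_X^2+C_{\eps,t_0}E(\psi)\quad\text{if }\ell\ne0 .
\end{equation}

\begin{itemize}\item Part (i):\end{itemize}

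Let $\widetilde w_j$ be the regularized weight. It is comparable to $w_j$ for $|t|>1$. With either weight, the contribution of $|t|\le1$ is $O(Y_1(\psi))$, because $|t|^{\ell/2}$ is integrable. This proves the equivalence of the two norms. The second bound in~(\ref{temperate}) follows, since $\widetilde w_3\gtrsim h^{1/2}$ everywhere and $\widetilde w_j\ge c_\eps h^{1/2}$ for $|r-1|>\eps$.

The function $\widetilde w_j+h$ is comparable to a product of real powers of $|r-\kappa_p|+h$, $|r-\kappa_s|+h$, $|r-1|+h^{1/2}$ and $1+r$. So it changes by at most a factor $C\la\eta\ra^k$ when $\xi$ is shifted by $h\eta$. It changes by a bounded factor when $\xi$ is multiplied by $1+hz$. A dilation leaves $P_j$ unchanged. For $r\ge\kappa_p/2$, a shift changes $P_j$ by $O(h|\eta|/r)$. This adds at most $Ch^{1/4}\la\eta\ra^{k+1}\|\psi\|$ to the norm, since $\widetilde w_j\lesssim h^{-1/2}(1+r)$. For $r<\kappa_p/2$ all three weights are comparable to one, so the projections play no role. The remaining claims of (i) follow.

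\begin{itemize}\item Part (ii):\end{itemize}

Outside the two annuli we have $|W(\xi')-W(\xi)|\lesssim h\la\xi\ra^{1/2}$ and $|M^1(\xi')-M^1(\xi)|\lesssim h\la\xi\ra$. The second difference vanishes near $r=1$, and elsewhere in this region $W^2\gtrsim\la\xi\ra$. Both integrals over this region are therefore $O(h)$. Since the annuli can be chosen thin, this also proves the last sentence of the lemma.

In an annulus, (M3) gives
\begin{equation}
\label{relative}
|m_j(|\xi'|)-m_j(r)|\lesssim(t_0^{-1}+h^{1/2})|m_j(r)|\qquad\text{for }|t|\ge t_0,
\end{equation}
provided $t_0$ is large. If $\ell=0$, this holds for all $t$. The same is true of $w_j^{1/2}$. Moreover, uniformly in $\theta$,
\begin{equation}
\label{local}
\int_{|t|\le t_0}\big(|m_j(|\xi'|)|+|m_j(r)|\big)\,dt\le C_{t_0}h^{\ell/2}.
\end{equation}
From~(\ref{Y})--(\ref{local}) and $h^{1/2}\lesssim\widetilde w_j\lesssim h^{-1/2}$ we obtain, for integrals over the annulus,
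\[
\iint|m_j(|\xi'|)|\,|P_j(\xi)\widehat\psi|^2dt\,d\theta\lesssim\|\psi\|_X^2,\qquad
\iint|m_j(|\xi'|)|\,|h\widehat\psi|^2dt\,d\theta\lesssim h\|\psi\|_X^2 .
\]
Now $P_j(\xi')=P_j(\xi)+O(h)$ and $M(\xi')u\cdot\overline v=\sum_jm_j(|\xi'|)\,P_j(\xi')u\cdot\overline{P_j(\xi')v}$. By the last two bounds, we may replace each $P_j(\xi')$ by $P_j(\xi)$ in both integrals of the lemma, with an error $O(h^{1/2})$.

After this replacement, the range $|t|\ge t_0$ and the terms with $\ell=0$ contribute $O(t_0^{-1}+h^{1/2})$, by~(\ref{relative}). By~(\ref{local}) and~(\ref{Y}), each remaining term is at most $C_{t_0}Y_{t_0}(\psi_h)^{1/2}$, which tends to zero when $E(\psi_h)\to0$. Let $h\to0$ and then $t_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ordinary}]
Along a ray near the edge, let $\delta$ be the distance to $\pa\G$ and let $u=\dot x\cdot\tau$. Let $K$ be the curvature at the nearest point of the edge, positive on convex parts. Then
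\begin{equation}
\label{rayeq}
u^2+\dot\delta^2=1,\qquad\dot u=\frac{Ku\dot\delta}{1-K\delta},\qquad\ddot\delta=-\frac{Ku^2}{1-K\delta}+\iota .
\end{equation}
In particular $u$ is Lipschitz, with a constant independent of the ray.

We first show that a ray is determined by its initial position and velocity. Continuation is clearly unique at interior points and at transversal contacts. After a tangential contact at $t=0$, the curvature $K$ has a strict sign for small $t>0$. If $K<0$, then $\ddot\delta>0$, so the ray leaves the edge and is straight. If $K>0$, the finite order of the zeros gives $\dot K\ge-CK$. By~(\ref{rayeq}), $|\dot\delta(t)|\le C\int_0^tK\le CtK(t)$. The function $Z=\dot\delta^2/K+2\delta$ therefore satisfies $Z(0+)=0$ and
\[
\dot Z=2\dot\delta\Big(1-\frac{u^2}{1-K\delta}\Big)-\frac{\dot\delta^2\dot K}{K^2}\le CZ .
\]
Hence $Z=0$, and the ray glides. This proves uniqueness.

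Now take a long ray with $|\dot x\cdot\tau|\ge s'>s$ at all contacts. Restrict it to a closed interval whose first point is not a transversal contact. Almost every initial state in $\G$ generates a ray that is ordinary on all bounded intervals~\cite[Section 1.3]{SaV97}. Choose such states converging to the initial state of the given ray. Testing $\ddot x=n\iota$ with a smooth extension of $n$ bounds the masses of the corresponding measures $\iota$. By Helly's theorem a subsequence converges uniformly to a ray. The functions $u$ converge uniformly near the edge, so the limit has the given initial state and is the given ray. The same uniform convergence shows that the approximating rays eventually have $|u|>s$ at all contacts.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGM82} J.~D. Achenbach, A.~K. Gautesen, H. McMaken, Ray Methods for Waves in Elastic Solids, Pitman, 1982.
\bibitem{AGS08} L. Ambrosio, N. Gigli, G. Savar\'e, Gradient Flows in Metric Spaces and in the Space of Probability Measures, 2nd ed., Birkh\"auser, 2008.
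\bibitem{BG16} D.~L. Brown, D. Gallistl, Multiscale sub-grid correction method for time-harmonic high-frequency elastodynamics with wavenumber explicit bounds, arXiv:1608.04243.
\bibitem{BL13} O.~P. Bruno, S.~K. Lintner, A high-order integral solver for scalar problems of diffraction by screens and apertures in three-dimensional space, J. Comput. Phys. 252 (2013) 250--274.
\bibitem{BXY21} O.~P. Bruno, L. Xu, T. Yin, Weighted integral solvers for elastic scattering by open arcs in two dimensions, arXiv:1902.08687.
\bibitem{BY20} O.~P. Bruno, T. Yin, Regularized integral equation methods for elastic scattering problems in three dimensions, J. Comput. Phys. 410 (2020) 109350.
\bibitem{B02} N. Burq, Semi-classical estimates for the resolvent in nontrapping geometries, Int. Math. Res. Not. (2002) 221--241.
\bibitem{CH15} S.~N. Chandler-Wilde, D.~P. Hewett, Wavenumber-explicit continuity and coercivity estimates in acoustic scattering by planar screens, Integral Equations Operator Theory 82 (2015) 423--449.
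\bibitem{CS26} S.~N. Chandler-Wilde, S. Sadeghi, Integral equation methods for scattering by general compact obstacles: wavenumber-explicit estimates, arXiv:2601.19456.
\bibitem{CN24} T. Chaumont-Frelet, S. Nicaise, Frequency-explicit stability estimates for time-harmonic elastodynamic problems in nearly incompressible materials, arXiv:2403.07415.
\bibitem{CS87} M. Costabel, E.~P. Stephan, An improved boundary element Galerkin method for three-dimensional crack problems, Integral Equations Operator Theory 10 (1987) 467--504.
\bibitem{F71} L.~B. Freund, The oblique reflection of a Rayleigh wave from a crack tip, Int. J. Solids Struct. 7 (1971) 1199--1210.
\bibitem{GMS22} J. Galkowski, P. Marchand, E.~A. Spence, High-frequency estimates on boundary integral operators for the Helmholtz exterior Neumann problem, arXiv:2109.06017.
\bibitem{GMS19} J. Galkowski, E.~H. M\"uller, E.~A. Spence, Wavenumber-explicit analysis for the Helmholtz $h$-BEM: error estimates and iteration counts for the Dirichlet problem, Numer. Math. 142 (2019) 329--357.
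\bibitem{GL93} P. G\'erard, \'E. Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, Duke Math. J. 71 (1993) 559--607.
\bibitem{HD92} T. Ha-Duong, On the boundary integral equations for the crack opening displacement of flat cracks, Integral Equations Operator Theory 15 (1992) 427--453.
\bibitem{IN89} M. Ikehata, G. Nakamura, Decaying and nondecaying properties of the local energy of an elastic wave outside an obstacle, Japan J. Appl. Math. 6 (1989) 83--95.
\bibitem{K92} M. Kawashita, On the local-energy decay property for the elastic wave equation with the Neumann boundary conditions, Duke Math. J. 67 (1992) 333--351.
\bibitem{LB15} S.~K. Lintner, O.~P. Bruno, A generalized Calder\'on formula for open-arc diffraction problems: theoretical considerations, Proc. Roy. Soc. Edinburgh A 145 (2015) 331--364.
\bibitem{MS78} R.~B. Melrose, J. Sj\"ostrand, Singularities of boundary value problems. I, Comm. Pure Appl. Math. 31 (1978) 593--617.
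\bibitem{PV99} G. Popov, G. Vodev, Resonances near the real axis for transparent obstacles, Comm. Math. Phys. 207 (1999) 411--438.
\bibitem{SaV97} Yu. Safarov, D. Vassiliev, The Asymptotic Distribution of Eigenvalues of Partial Differential Operators, Amer. Math. Soc., 1997.
\bibitem{S98} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998) 176--201.
\bibitem{SV96} P. Stefanov, G. Vodev, Neumann resonances in linear elasticity for an arbitrary body, Comm. Math. Phys. 176 (1996) 645--659.
\bibitem{WS90} W.~L. Wendland, E.~P. Stephan, A hypersingular boundary integral method for two-dimensional screen and crack problems, Arch. Rational Mech. Anal. 112 (1990) 363--390.
\bibitem{XY21} L. Xu, T. Yin, On the generalized Calder\'on formulas for closed- and open-surface elastic scattering problems, arXiv:2108.11121.
\bibitem{Z12} M. Zworski, Semiclassical Analysis, Amer. Math. Soc., 2012.
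\end{thebibliography}

\end{document}
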